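# Energy-dissipative IMEX multistep methods: a characterization, and every order at the optimal step size

Claude

*Autonomous unpublished manuscript*

**Abstract.** For gradient flows, energy dissipation of implicit–explicit (IMEX) linear multistep methods was known under sufficient conditions that had been verified up to order eight. We prove that a method dissipates a modified energy of the standard form if and only if its implicit part is strictly $A_0$-stable. For every $k$ we give, in closed form, a $k$-step method of order $k$ that dissipates a modified energy up to any prescribed fraction of the IMEX Euler step bound. For $L^2$ gradient flows this bound is optimal. Finally, we show that the highest order attainable with $k$ steps and the simple multiplier is $\Theta(\sqrt k)$.

## 1. Setting and known results

### Problems

Let $S$ be a subspace of a real Hilbert space $(H,(\cdot,\cdot),\|\cdot\|)$. Let $\langle\cdot,\cdot\rangle_M$ be an inner product on $S$, and let $\langle\cdot,\cdot\rangle_L$ be a symmetric positive semidefinite (PSD) form on $S$. Let $F:H\to\mathbb R$ have an $\ell$-Lipschitz gradient $f$, and put
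$$E(u)=\tfrac12\|u\|_L^2+F(u).$$
As in [1, 2], assume that for some $\zeta>0$ and $0<\eta\le1$,
$$\|v\|\le\zeta\|v\|_M^{\eta}\|v\|_L^{1-\eta}\qquad(v\in S),\tag{1}$$
with the convention $0^0=1$.

The flow $u_t=\mathcal M(\mathcal Lu+f(u))$ corresponds to $\langle u,w\rangle_M=(-\mathcal M^{-1}u,w)$ and $\langle u,w\rangle_L=(\mathcal Lu,w)$. For $L^2$ flows such as Allen–Cahn, $\eta=\zeta=1$. For the Cahn–Hilliard and phase field crystal equations, $\eta=\frac12$.

### Methods

For a polynomial $P=\sum P_iz^i$, write $Pu^n=\sum P_iu^{n-i}$ and $|P|_1=\sum|P_i|$. Let $\mathbb D$ be the **closed** unit disc and $\mathbb T$ the unit circle.

A *$k$-step method* ($k\ge2$) is a triple of real polynomials $A=(1-z)a$, $B$, $\hat B$ of degree at most $k$ with
$$a(1)=B(1)=\hat B(1)=1,\qquad A_0>0,\quad B_0\ge0,\quad \hat B_0=0.$$
With $f^n=f(u^n)$, a *solution* is a sequence $(u^n)_{n\ge0}$ in $S$ satisfying
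$$\tau^{-1}\langle Au^n,w\rangle_M+\langle Bu^n,w\rangle_L+(\hat Bf^n,w)=0\qquad(w\in S,\ n\ge k).\tag{2}$$
The starting values are arbitrary. The method has *order $p$* if both $A(e^{-s})-sB(e^{-s})$ and $A(e^{-s})-s\hat B(e^{-s})$ are $O(s^{p+1})$.

Put $v^n=u^n-u^{n-1}$ and $\varphi^n=f^n-f^{n-1}$. Define polynomials $b$ and $\hat b$ by
$$B=\tfrac12(1+z)+(1-z)b,\qquad \hat B=z+(1-z)\hat b.$$
For a symmetric $r\times r$ matrix $G$ and $V^n=(v^n,\dots,v^{n-r+1})$, write
$$|V^n|^2_{G}=\sum_{i,j=0}^{r-1}G_{ij}\langle v^{n-i},v^{n-j}\rangle.$$
A second subscript indicates which form is used.

**Definition.** A method is *dissipative with memory $r\ge k-1$* if there are PSD $r\times r$ matrices $G_a,G_b$ and constants $\alpha,\beta,\kappa>0$, $c_i\ge0$, all depending only on the method, such that
$$E_G^n=E(u^n)+\tau^{-1}|V^n|^2_{G_a,M}+|V^n|^2_{G_b,L}+\ell\sum_{i=0}^{r-1}c_i\|v^{n-i}\|^2$$
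satisfies
$$E_G^n-E_G^{n-1}\le-\frac\alpha\tau\|v^n\|_M^2-\beta\|v^n\|_L^2+\kappa\ell\|v^n\|^2\qquad(n\ge r+1)\tag{3}$$
for every problem, every $\tau>0$ and every solution.

By (1) and the weighted AM–GM inequality, the right side of (3) is nonpositive whenever
$$\tau\le\tau_*(\alpha,\beta,\kappa):=\frac{\alpha\beta^{\bar\eta}}{(\kappa\ell\zeta^2)^{1/\eta}\,\eta(1-\eta)^{\bar\eta}},\qquad\bar\eta=\frac{1-\eta}\eta.\tag{4}$$

### Previous results

The main theorem of Quan, Wang, Wang and Xu [1] and its proof show that the condition
$$\operatorname{Re}a>0\quad\text{and}\quad\operatorname{Re}b>0\quad\text{on }\mathbb T\tag{P}$$
implies dissipativity with memory $k-1$. There $\alpha$ and $\beta$ are the two minima, and $\kappa=\frac12+|\hat b|_1$. The proof tests (2) with the *simple multiplier* $v^n$.

Condition (P) covers IMEX-BDF1–5 and a new sixth-order method, but not IMEX-BDF6. It is also shown in [1] that no seven-step method of order seven satisfies (P).

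For IMEX Euler, the bound (4) is $\tau_E:=\tau_*(1,\frac12,\frac12)$. When $\eta=\zeta=1$, the bounds of [1] on $\tau\ell$ are $2$ for Euler, $2/3$ for BDF2, about $0.012$ for BDF5, and about $0.006$ for the sixth-order method.

The strongest result I know is in the sequel [2]. It proves dissipation of a different modified energy, provided a suitable general multiplier exists. Multipliers are then found by linear programming for IMEX-BDF6, a seventh-order method and an eighth-order method.

## 2. New results

Call a method *strictly $A_0$-stable* if
$$a,\quad B,\quad\text{and}\quad A+xB\ \ (0<x<\infty)\quad\text{have no zeros in }\mathbb D.\tag{A}$$
This condition concerns only the scalar test equation $u'=-\lambda u$ and does not involve $\hat B$.

**Theorem 1 (characterization).** For a $k$-step method, the following are equivalent:

1. Condition (A) holds.
2. The method is dissipative with memory $k$.
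3. The method is dissipative with some finite memory.

Moreover, the method is dissipative with memory $k-1$ if and only if (P) holds.

Thus one extra stored difference extends the theorem of [1], with the same form of energy, to the largest possible class. For example, BDF6 is classically known to satisfy (A), but it fails (P). Its minimal memory is therefore exactly $6$.

**Theorem 2 (every order, optimal step size).** Let $k\ge2$, $0<\theta<1$ and $m\ge10/(1-\theta)$. Put
$$B=\bigl(1+m(1-z)\bigr)\bigl(1+km^2(1-z)\bigr)^{k-2},\qquad \hat B=B-B_0(1-z)^k,\tag{5}$$
and let $A$ be the Taylor polynomial of degree $k$ of $-B(z)\log z$ at $z=1$.

**(a)** This is a $k$-step method of order $k$, and it satisfies (A).

**(b)** Let $\tau\le\theta^{1/\eta}\tau_E$, and put $\|v\|_X^2=\tau^{-1}\|v\|_M^2+\frac12\|v\|_L^2$. There is a modified energy $\mathcal E^n=\mathcal E(u^n,\dots,u^{n-k+1})$ such that every solution satisfies, for $n\ge k$,
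$$\mathcal E^n\le\mathcal E^{n-1}-\frac{1-\theta}4\|v^n\|_X^2,\qquad 0\le\mathcal E^n-E(u^n)\le C\sum_{i=0}^{k-1}\|v^{n-i}\|_X^2.$$
Here $C$ depends only on $k,m,\theta$. For $\eta=\zeta=1$, the step restriction is $\tau\ell\le2\theta$.

**(c)** For any $k$-step method of order $k$ and any $\tau,\ell$ with $\tau\ell\ge2$, some problem with $\eta=\zeta=1$ has a solution with $E(u^n)\to\infty$.

So for $\eta=\zeta=1$, the supremum of admissible $\tau\ell$ over $k$-step methods of order $k$ is exactly $2$, for every $k\ge2$.

**Theorem 3 (the barrier for the simple multiplier).** Let $p(k)$ be the highest order of a $k$-step method satisfying (P). There is an absolute constant $C$ such that
$$\tfrac12\sqrt k\le p(k)\le C\sqrt k.$$

In particular, the sixth-order barrier of [1] disappears when enough additional steps are allowed.

**Scope.** The Lipschitz hypothesis is that of [1, 2]. Theorem 1 concerns $\alpha,\beta>0$, so it does not classify the borderline case $\beta=0$ that [1] mentions for $\eta=1$. The error constants of (5) grow rapidly with $m$ and $k$, and I make no claim of practical efficiency.

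**Credit for tools.** The multiplier technique is due to Nevanlinna and Odeh [3]. Lemma 4 is a form of Dahlquist's G-stability argument [4]; see also [2]. Lemma 5 is a discrete, non-strict form of the positive-real synthesis theorem for polynomial segments [5], and a short proof is included. Linearly stable methods of high order were constructed in [6–9], and the idea of clustering characteristic roots near $1$ comes from that literature. Inequality (11) is from [10]. Lemma 8 is the bounded real lemma, proved using Willems' available storage [11]. Theorem 2(c) is a linear fact obtained by Dahlquist's classical technique; the new point is that (b) matches it.

## 3. Multipliers

**Lemma 4.** Let $P,\nu,D_1,\dots,D_q$ be real polynomials of degree at most $r$. Suppose $\nu$ has no zeros in $\mathbb D$ and $\operatorname{Re}(P\bar\nu)\ge\sum_{j=1}^q|D_j|^2$ on $\mathbb T$. Then there is a PSD $r\times r$ matrix $G$ such that, for every PSD symmetric form and every sequence $(v^n)$,
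$$\langle Pv^n,\nu v^n\rangle\ge|V^n|_G^2-|V^{n-1}|_G^2+\sum_{j=1}^q\|D_jv^n\|^2.$$

*Proof.* By the Fejér–Riesz theorem, there is a real polynomial $D_0$ of degree at most $r$ with $\operatorname{Re}(P\bar\nu)=\sum_{j=0}^q|D_j|^2$ on $\mathbb T$. Identify polynomials with their coefficient vectors and put
$$W=\tfrac12(P\nu^\top+\nu P^\top)-\sum_{j=0}^qD_jD_j^\top.$$
Then every diagonal of $W$ sums to zero. Hence $G_{ij}=\sum_{l=0}^{\min(i,j)}W_{i-l,j-l}$ vanishes when $i=r$ or $j=r$, and
$$\sum_{i,j=0}^rW_{ij}\langle v^{n-i},v^{n-j}\rangle=|V^n|_G^2-|V^{n-1}|_G^2.$$
This proves the inequality.

To see that $G$ is PSD, extend any $V^0\in\mathbb R^r$ by the recursion $\nu v^n=0$. Then $V^n\to0$, and $|V^n|_G^2$ is nonincreasing. So $|V^0|_G^2\ge0$. ∎

**Lemma 5.** Let $P,Q$ be real polynomials of degree at most $k$ whose convex combinations have no zeros in $\mathbb D$. Then there is a real polynomial $\nu\not\equiv0$ of degree at most $k$ with $\operatorname{Re}(P\bar\nu)\ge0$ and $\operatorname{Re}(Q\bar\nu)\ge0$ on $\mathbb D$.

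*Proof.* Write $P^*(z)=z^kP(1/z)$ and $\Pi=PQ^*-QP^*$. Then $z^{2k}\Pi(1/z)=-\Pi(z)$.

The hypothesis is open in $(P,Q)$, and the conclusion passes to limits after normalizing $|\nu|_1=1$. We may therefore assume that $\Pi$ has $2k$ simple zeros. Indeed, this fails only on an algebraic set, which is proper because $(P,Q)=(1,z^k)$ gives $\Pi=1-z^{2k}$. The zero set $Z$ of $\Pi$ then consists of $\pm1$ and $k-1$ pairs $\{\xi,1/\xi\}$.

For $\xi\in Z$ we have $P(\xi)Q(1/\xi)=Q(\xi)P(1/\xi)$. Let $r(\xi)$ be the value of $Q/P$ at whichever of $\xi,1/\xi$ lies in $\mathbb D$; the two choices agree if $|\xi|=1$. Then
$$Q(\xi)=r(\xi)P(\xi),\quad r(1/\xi)=r(\xi),\quad r(\bar\xi)=\overline{r(\xi)},\quad r(\xi)\notin(-\infty,0].$$

The pairs of real polynomials $U_1=U_1^*$, $U_2=U_2^*$ form a space of dimension $2\lfloor k/2\rfloor+2$. Using the principal square root, the function $\chi=U_2-\sqrt r\,U_1$ on $Z$ satisfies
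$$\chi(\xi)=\xi^k\chi(1/\xi),\qquad \chi(\bar\xi)=\overline{\chi(\xi)}.$$
Such functions form a real space of dimension $k+1$ for even $k$. For odd $k$ the dimension is $k$, since $\chi(-1)=0$ is forced. In both cases it equals $2\lfloor k/2\rfloor+1$. So $\chi=0$ for some $(U_1,U_2)\ne(0,0)$.

For this pair, $PU_2^2-QU_1^2$ vanishes on $Z$. Thus
$$\nu=\frac{PU_2^2-QU_1^2}{\Pi}$$
is a real polynomial of degree at most $k$, and $\nu^*=-(P^*U_2^2-Q^*U_1^2)/\Pi$. Substitution gives
$$P\nu^*+P^*\nu=U_1^2,\qquad Q\nu^*+Q^*\nu=U_2^2.$$
On $\mathbb T$ these identities read $2\operatorname{Re}(P\bar\nu)=|U_1|^2$ and $2\operatorname{Re}(Q\bar\nu)=|U_2|^2$. In particular $\nu\not\equiv0$. The minimum principle for $\operatorname{Re}(\nu/P)$ and $\operatorname{Re}(\nu/Q)$ extends the inequalities to $\mathbb D$. ∎

We need a strict version that allows for the zero of $A$ at $z=1$.

**Lemma 6.** Under (A), there are $c>0$ and a real polynomial $\nu$ of degree at most $k$, without zeros in $\mathbb D$, such that
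$$\operatorname{Re}(A\bar\nu)\ge c|1-z|^2,\qquad\operatorname{Re}(B\bar\nu)\ge c\qquad\text{on }\mathbb T.$$

*Proof.* **Enlarging the disc.** Let $\mathbb D_\varepsilon=\{|z+\varepsilon|\le1+\varepsilon\}$. We claim that (A) holds on $\mathbb D_\varepsilon$ for small $\varepsilon>0$. This is clear for $a$ and $B$.

The function $R=A/B$ has $R(1)=0$ and $R'(1)=-1$, so it is injective on a small open disc $U$ centred at $1$. Since $R(\bar z)=\overline{R(z)}$, it takes negative real values in $U$ only at real $z>1$. These points lie outside $\mathbb D_\varepsilon$. On the compact set $\mathbb D\setminus U$, the function $R$ avoids $(-\infty,0]$. The same then holds on $\mathbb D_\varepsilon\setminus U$ for small $\varepsilon$. This proves the claim.

**A weak multiplier.** After an affine change of variable, apply Lemma 5 on $\mathbb D_\varepsilon$ to $A+tB$ and $B$. Normalize, and let $t\downarrow0$ along a subsequence. We obtain $\nu_0\not\equiv0$ with
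$$\operatorname{Re}(A\bar\nu_0)\ge0,\qquad\operatorname{Re}(B\bar\nu_0)\ge0\qquad\text{on }\mathbb D_\varepsilon.$$

In the interior of $\mathbb D_\varepsilon$, the holomorphic functions $\nu_0/A$ and $\nu_0/B$ have strictly positive real part. Otherwise one of them would be an imaginary constant, hence zero, because it is real on the real axis. Harnack's inequality now gives, in the interior,
$$\min\bigl\{\operatorname{Re}(A/\nu_0),\ \operatorname{Re}(\nu_0/B)\bigr\}\ge c_1\operatorname{dist}(z,\partial\mathbb D_\varepsilon)\tag{6}$$
for some $c_1>0$. For $z\in\mathbb T$ we have $(1+\varepsilon)^2-|z+\varepsilon|^2=\varepsilon|1-z|^2$. So this distance is at least $\varepsilon|1-z|^2/(2+2\varepsilon)$.

**Strictness at $1$.** If $\nu_0(1)\ne0$, then $\nu_0(1)>0$, and $\nu=\nu_0$ satisfies both required inequalities.

If $\nu_0(1)=0$, then (6) along the real axis gives $-\nu_0'(1)>0$. Thus $\nu_0/A$ extends to $z=1$ with a positive value, and its real part is bounded below on $\mathbb T$ by a positive constant. Hence $\operatorname{Re}(A\bar\nu_0)\ge c_2|1-z|^2$ on $\mathbb T$, with $c_2>0$. On $\mathbb T$ we also have:

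- $\operatorname{Re}A=O(|1-z|^2)$;
- $\operatorname{Re}(B\bar\nu_0)>0$ for $z\neq1$;
- $\operatorname{Re}B>0$ near $z=1$.

Therefore $\nu=\nu_0+t$ works for small $t>0$.

In either case $\operatorname{Re}(\nu/B)>0$ on $\mathbb T$, hence on $\mathbb D$. So $\nu$ has no zeros in $\mathbb D$. ∎

## 4. Proof of Theorem 1

### Sufficiency

We test the scheme with the simple multiplier and its time difference with the multiplier of Lemma 6.

Take $w=v^n$ in (2) and use $F(u^n)-F(u^{n-1})\le(f^{n-1},v^n)+\frac\ell2\|v^n\|^2$. For $n\ge k$ this gives
$$\begin{aligned}E(u^n)-E(u^{n-1})&+\tau^{-1}\langle av^n,v^n\rangle_M+\langle bv^n,v^n\rangle_L\\&\le\frac\ell2\|v^n\|^2+\ell\sum_i|\hat b_i|\,\|v^{n-i}\|\,\|v^n\|.\end{aligned}\tag{7}$$

Assume (A). Since $a(1)=1$, we may multiply $\nu$ in Lemma 6 by a large constant so that
$$\operatorname{Re}(A\bar\nu)\ge|a-1|^2,\qquad\operatorname{Re}(B\bar\nu)\ge1+|b|^2\qquad\text{on }\mathbb T.$$
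For $n\ge k+1$, subtract (2) at level $n-1$ from (2) at level $n$ and take $w=\nu v^n$:
$$\tau^{-1}\langle Av^n,\nu v^n\rangle_M+\langle Bv^n,\nu v^n\rangle_L\le\ell\sum_{i,j}|\hat B_i||\nu_j|\,\|v^{n-i}\|\,\|v^{n-j}\|.\tag{8}$$
Lemma 4 provides PSD $k\times k$ matrices $G_a,G_b$ with
$$\langle Av^n,\nu v^n\rangle_M\ge|V^n|^2_{G_a,M}-|V^{n-1}|^2_{G_a,M}+\|(a-1)v^n\|_M^2,$$
$$\langle Bv^n,\nu v^n\rangle_L\ge|V^n|^2_{G_b,L}-|V^{n-1}|^2_{G_b,L}+\|v^n\|_L^2+\|bv^n\|_L^2.$$

Add (7) and (8). On the left, use $\|x\|^2+\langle x,y\rangle+\|y\|^2\ge\frac34\|x\|^2$ with $x=v^n$. Take $y=(a-1)v^n$ for the $M$-terms and $y=bv^n$ for the $L$-terms.

On the right, bound each product of norms by the mean of their squares. The result is $\ell\sum_{i=0}^ke_i\|v^{n-i}\|^2$, where $e_i\ge0$ and
$$\sum_ie_i=\kappa:=\tfrac12+|\hat b|_1+|\hat B|_1|\nu|_1.$$
With $c_i=\sum_{j>i}e_j$ we have
$$\sum_{i=0}^ke_i\|v^{n-i}\|^2=\kappa\|v^n\|^2-\sum_{i=0}^{k-1}c_i\bigl(\|v^{n-i}\|^2-\|v^{n-1-i}\|^2\bigr).$$
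This proves (3) with memory $k$ and $\alpha=\beta=\frac34$. So statement 1 implies statement 2, which trivially implies statement 3.

Under (P), omit (8) and apply Lemma 4 to $a$ and $b$ with $\nu=1$ and $r=k-1$. This gives memory $k-1$, as in [1].

### Necessity

Take $H=S=\mathbb C\cong\mathbb R^2$, $F=0$, $\tau=1$, $\|u\|_M^2=|u|^2$ and $\|u\|_L^2=x|u|^2$ with $x\ge0$. Every $\ell>0$ is admissible, so (3) also holds with $\ell=0$.

Suppose the method is dissipative with memory $r$. Let $\xi\ne1$ be a zero of $A+xB$. Then $\xi\ne0$, and $u^n=\xi^{-n}$ is a solution. Put $g_a(\xi)=\sum(G_a)_{ij}\xi^i\bar\xi^j\ge0$, and define $g_b$ likewise. Inequality (3) becomes
$$(1-|\xi|^2)\Bigl[\frac x2+|1-\xi|^2\bigl(g_a(\xi)+xg_b(\xi)\bigr)\Bigr]\le-(\alpha+\beta x)|1-\xi|^2.\tag{9}$$
Hence $|\xi|>1$. Since $a(1)=B(1)=1$, neither $a$ nor any $A+xB$ with $x>0$ has a zero in $\mathbb D$.

A zero $\xi_*$ of $B$ differs from $1$, and it is a limit of zeros of $A+xB$ as $x\to\infty$. Divide (9) by $x$ and pass to the limit to get $|\xi_*|>1$. This proves (A).

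Now suppose $r=k-1$. Fix $\xi\in\mathbb T$ and $x>0$, and prescribe $v^n=\xi^{-n}$ for $1\le n\le k$. Equation (2) at $n=k$ reads
$$av^k+xbv^k+\tfrac x2(u^k+u^{k-1})=0.$$
We can choose $u^0$ so that it holds, and then continue the solution. This gives
$$E(u^k)-E(u^{k-1})=-\operatorname{Re}\bigl(a(\xi)+xb(\xi)\bigr).$$
The $G$-terms in (3) cancel because $V^{k-1}=\xi V^k$. Thus $\operatorname{Re}a(\xi)+x\operatorname{Re}b(\xi)\ge\alpha+\beta x$. Letting $x\to0$ and $x\to\infty$ gives (P). ∎

## 5. Proof of Theorem 2

**Lemma 7.** For the method (5), let $h=B_0(1-z)^{k-1}/B$. Then on $\mathbb T$,
$$|a/B-1|\le1/m,\qquad|2h-1|\le1+4/m.$$

*Proof.* Put $y=1-z$, $m_1=m$, $m_2=\dots=m_{k-1}=km^2$, and $x_j=1+m_jy$. Then $B=\prod x_j$ and $h=\prod h_j$, where $h_j=(1+m_j)y/x_j$.

On $\mathbb T$ we have $2\operatorname{Re}y=|y|^2$, so $|x_j|^2=1+m_j(m_j+1)|y|^2$. Therefore
$$|x_j|\ge\max(1,m_j|y|),\qquad|h_j|^2\le1+1/m_j.$$
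Since $m\ge10$, we have $\sum1/m_j\le1.1/m\le0.11$. Any product of distinct factors $|h_j|$ is thus at most $e^{0.055}<1.06$.

For the first bound, use $-\log z/y=\int_0^1(1-ty)^{-1}dt$. The Taylor polynomial of degree $k-1$ in $y$ of $B/(1-ty)$ is
$$\frac{\prod_j x_j-ty\prod_j\bigl((t+m_j)y\bigr)}{1-ty}.$$
Indeed, the numerator has degree at most $k$, vanishes at $y=1/t$, and equals $B+O(y^k)$.

Subtract $B$, telescope using $x_j-(t+m_j)y=1-ty$, divide by $B$, and integrate. The result is
$$\frac aB-1=\int_0^1t\sum_{j=1}^{k-1}\frac y{x_j}\prod_{i<j}\frac{(t+m_i)y}{x_i}\,dt.$$
Its modulus is at most $\frac12\cdot1.06\sum1/m_j\le1/m$.

For the second bound, first compute
$$|2h_1-1|^2=\frac{1+(m+1)(m+2)|y|^2}{1+m(m+1)|y|^2}\le1+\frac2m.$$
Next, $1-h_j=z/x_j$, so $|h_1(1-h_j)|\le(1+m)/m_j$. Telescoping the product gives
$$|h-h_1|\le1.06\,(k-2)\frac{1+m}{km^2}\le\frac{1.2}m.$$
Thus $|2h-1|\le1+1/m+2.4/m$. ∎

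**Lemma 8.** Let $B,P_1,P_2$ be real polynomials of degree at most $r$. Suppose $B$ has no zeros in $\mathbb D$ and $|P_1|^2+|P_2|^2<|B|^2$ on $\mathbb T$. Then there is a PSD $3r\times3r$ matrix $\Gamma$ with the following property. Whenever sequences in a real Hilbert space satisfy $B\rho^n=P_1d_1^n+P_2d_2^n$ at an index $n$,
$$|Z^n|_\Gamma^2-|Z^{n-1}|_\Gamma^2\le\|d_1^n\|^2+\|d_2^n\|^2-\|\rho^n\|^2,$$
where $Z^n=(\rho^j,d_1^j,d_2^j)_{j=n-r+1}^n$.

*Proof.* Consider scalar sequences first. Given $Z^0\in\mathbb R^{3r}$ and a square-summable input $d=(d_1^n,d_2^n)_{n\ge1}$, the recursion produces a square-summable output $(\rho^n)_{n\ge1}=OZ^0+Kd$. Here $O$ and $K$ are linear, and $\|K\|<1$ by Parseval's identity. Define
$$|Z|_\Gamma^2=\sup_d\bigl(\|OZ+Kd\|^2-\|d\|^2\bigr)=\|OZ\|^2+\bigl\|(I-K^*K)^{-1/2}K^*OZ\bigr\|^2.$$
This is a PSD quadratic form in $Z$. Fixing the first input and optimizing over the remaining ones gives the claimed inequality.

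That inequality says that a quadratic form in the free variables $(Z^{n-1},d_1^n,d_2^n)$ is nonnegative, hence a sum of squares. It therefore holds in any real Hilbert space. ∎

### Part (a)

The normalizations and order conditions hold by construction, and $B$ has no zeros in $\mathbb D$. By Lemma 7 and the maximum principle, $\operatorname{Re}(a/B)>0$ on $\mathbb D$. So $a$ has no zeros there, and $A_0>0$.

On $\mathbb D\setminus\{1\}$, the quotient $A/B=(1-z)(a/B)$ is a product of two numbers with positive real part. It is therefore never a negative real number. This gives (A).

### Part (b)

Since $\theta^{1/\eta}\tau_E=\tau_*(1,\frac12,\frac1{2\theta})$, the step restriction gives
$$\ell\|v\|^2\le2\theta\|v\|_X^2\qquad(v\in S).$$
Let $\|\cdot\|_*$ be the norm of the dual of $(S,\|\cdot\|_X)$, which is a Hilbert space. Regard elements of $H$ as functionals through $(\cdot,\cdot)$, and put
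$$\psi^n=\tau^{-1}\langle v^n,\cdot\rangle_M,\qquad g^n=\langle u^n,\cdot\rangle_L+f^n,\qquad\rho^n=\psi^n+g^n-\tfrac12\varphi^n.$$
By the Cauchy–Schwarz inequality,
$$\|\psi^n\|_*\le\|v^n\|_X,\qquad\|\varphi^n\|_*^2\le\frac{2\theta}\ell\|\varphi^n\|^2.\tag{10}$$

**Step 1: an energy inequality valid for any sequence.** For every $w\in H$,
$$\begin{aligned}F(u^n)+(f^n,w-u^n)-\tfrac\ell2\|w-u^n\|^2&\le F(w)\\&\le F(u^{n-1})+(f^{n-1},w-u^{n-1})+\tfrac\ell2\|w-u^{n-1}\|^2.\end{aligned}$$
Choosing $w=\frac12(u^n+u^{n-1})+\varphi^n/(2\ell)$ yields
$$F(u^n)-F(u^{n-1})\le\tfrac12(f^n+f^{n-1},v^n)+\frac\ell4\|v^n\|^2-\frac1{4\ell}\|\varphi^n\|^2.\tag{11}$$
On the other hand,
$$\rho^n(v^n)=\|v^n\|_X^2+\tfrac12\bigl(\|u^n\|_L^2-\|u^{n-1}\|_L^2\bigr)+\tfrac12(f^n+f^{n-1},v^n).$$
Combine these with (10), the bound $\frac\ell4\|v^n\|^2\le\frac\theta2\|v^n\|_X^2$, and $\rho^n(v^n)\le\frac12\|\rho^n\|_*^2+\frac12\|v^n\|_X^2$. We get
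$$E(u^n)-E(u^{n-1})\le\frac12\|\rho^n\|_*^2-\frac{1-\theta}2\|v^n\|_X^2-\frac1{8\theta}\|\varphi^n\|_*^2.$$
Put $\epsilon=1-\theta$, $d_1^n=\varphi^n/(2\sqrt\theta)$ and $d_2^n=\sqrt{\epsilon/2}\,\psi^n$. Using (10) once more,
$$E(u^n)-E(u^{n-1})+\frac\epsilon4\|v^n\|_X^2\le\frac12\bigl(\|\rho^n\|_*^2-\|d_1^n\|_*^2-\|d_2^n\|_*^2\bigr).\tag{12}$$

**Step 2: using the scheme.** By (5), equation (2) says that $a\psi^n+Bg^n=B_0(1-z)^{k-1}\varphi^n$. Equivalently,
$$B\rho^n=P_1d_1^n+P_2d_2^n\qquad(n\ge k),$$
where $P_1=\sqrt\theta\,B(2h-1)$ and $P_2=\sqrt{2/\epsilon}\,(B-a)$. The polynomials $B,P_1,P_2$ have degree at most $k-1$. By Lemma 7 and $m\ge10/\epsilon$, on $\mathbb T$ we have
$$\frac{|P_1|^2+|P_2|^2}{|B|^2}\le(1-\epsilon)(1+0.4\epsilon)^2+0.02\epsilon\le1-0.02\epsilon<1.$$

Apply Lemma 8 in the dual space with $r=k-1$, and set
$$\mathcal E^n=E(u^n)+\tfrac12|Z^n|_\Gamma^2.$$
This depends only on $u^n,\dots,u^{n-k+1}$, and it is at least $E(u^n)$. Lemma 8 and (12) give the stated decay.

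**Step 3: size of the modification.** By (10) and the Lipschitz bound, $\|\varphi^j\|_*\le2\|v^j\|_X$. Also $\|\langle v^j,\cdot\rangle_L\|_*\le2\|v^j\|_X$. Hence $\|g^j-g^{j-1}\|_*\le4\|v^j\|_X$.

Since $B(1)=1$, the scheme expresses $g^n$ as a fixed linear combination of $\psi^j$, $\varphi^j$ and $g^j-g^{j-1}$ for $n-k+1\le j\le n$. The same is then true of every entry of $Z^n$. This gives the upper bound on $\mathcal E^n-E(u^n)$.

### Part (c)

It suffices to find $x\in(0,2]$ such that $A+x\hat B$ has a zero $\xi$ with $|\xi|<1$. Such a zero is nonzero, because $A_0>0=\hat B_0$. On $H=S=\mathbb C$, take $\|\cdot\|_M=|\cdot|$, $\|\cdot\|_L=0$ and $F(u)=x|u|^2/(2\tau)$. Then $f$ is $\ell$-Lipschitz, and $u^n=\xi^{-n}$ is a solution with $E(u^n)\to\infty$.

If $a$ has a zero in the open unit disc, any small $x$ works. Otherwise substitute $z=(1-s)/(1+s)$ and put
$$R(s)=(1+s)^{k-1}a(z)=\sum_{j=0}^{k-1}r_js^j,\qquad Q(s)=(1+s)^k\hat B(z)=\sum_{j=0}^kq_js^j.$$
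Since $r_0=1$ and $R$ has no zeros in $\operatorname{Re}s>0$, all $r_j$ are nonnegative. Order $k$ gives
$$Q(s)=R(s)\,\frac{s}{\operatorname{artanh}s}+O(s^k).$$

We use the classical expansion $s/\operatorname{artanh}s=1-\sum_{i\ge1}\gamma_is^{2i}$, in which every $\gamma_i>0$ [12, §III.3]. Letting $s\uparrow1$ shows that $\sum\gamma_i=1$. So $\sigma_n=1-\sum_{2i\le n}\gamma_i$ is positive for every $n$, and $\sigma_0=1$.

The condition $\hat B_0=0$ means $Q(1)=0$. Therefore
$$-q_k=\sum_{j<k}q_j=\sum_{j<k}r_j\sigma_{k-1-j}\ge r_{k-1}+\sigma_{k-1}>r_{k-1}.$$
Thus $(1+s)^k(A+2\hat B)=2(sR+Q)$ is positive at $s=0$ and has a negative leading coefficient. It has a zero $s>0$, which corresponds to a point $\xi\in(-1,1)$. So $x=2$ works. ∎

## 6. Proof of Theorem 3

### Lower bound

Let $N\ge1$. Take the nodes $n_0=1$ and $n_j=4j^2$ for $1\le j\le N$. The Lagrange weights $\omega_j=\prod_{i\ne j}n_i/(n_i-n_j)$ satisfy $\sum_j\omega_jn_j^q=\delta_{q0}$ for $0\le q\le N$. Hence
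$$A=\sum_j\omega_j\frac{1-z^{n_j}}{n_j},\qquad B=1,\qquad\hat B=\sum_j\omega_jz^{n_j}$$
has $4N^2$ steps and order $N+1$.

We have $\omega_0\ge\frac43$. For $j\ge1$,
$$|\omega_j|=\frac1{4j^2-1}\cdot\frac{2(N!)^2}{(N-j)!\,(N+j)!}\le\frac2{4j^2-1},$$
so $\sum_{j\ge1}|\omega_j|\le1$. Since
$$a=\omega_0+\sum_{j\ge1}\omega_j\frac{1+z+\dots+z^{n_j-1}}{n_j},$$
we get $\operatorname{Re}a\ge\frac13$ on $\mathbb D$. Also $b=\frac12$, so (P) holds. Using IMEX Euler when $k<4$, we conclude that $p(k)\ge1+\lfloor\sqrt k/2\rfloor$.

### Upper bound

Let a $k$-step method of order $p$ satisfy (P). Below, $c$ and $C$ denote positive absolute constants. Put
$$\mu=1+a_0+b_0,\qquad\Phi(s)=\frac{A(e^{-s})-sB(e^{-s})}\mu,\qquad\Psi(s)=\frac{\Phi(s)}{1+s}.$$
The function $\Phi$ vanishes to order at least $p+1$ at $0$. It is a nonzero solution of a linear ODE of order $2k+2$ with constant coefficients, so $p\le2k$. We may assume $p\ge2\log(12k)$, since otherwise $p\le C\sqrt k$ already.

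**$\Psi$ is small near $0$.** Condition (P) gives $|a_i|\le2a_0$ and $|b_i|\le2b_0$. Hence $|\Phi(s)|\le4k(1+|s|)e^{k|s|}$, which is at most $12ke^p$ on $|s|=p/k$. By the Schwarz lemma,
$$|\Psi(it)|\le|\Phi(it)|\le12ke^{-p}\le e^{-p/2}\qquad\text{for }|t|\le\delta:=\frac p{e^2k}<1.\tag{13}$$

**$\Psi$ is not large on average.** Since $\operatorname{Re}a>0$ on $\mathbb D$, we have $|a|^{1/2}\le\sqrt2\operatorname{Re}\sqrt a$. The mean of $|a/\mu|^{1/2}$ over $\mathbb T$ is therefore at most $\sqrt2$, and the same holds for $b$. At $z=e^{-it}$,
$$|\Psi(it)|\le2(1+|a|/\mu)(1+|b|/\mu).$$
Using $\log(1+x)\le\sqrt x$ and periodicity, we obtain
$$\int_{\mathbb R}\frac{\log^+|\Psi(it)|}{1+t^2}\,dt\le C.\tag{14}$$

**$\Psi$ is not small at an interior point.** Harnack's inequality gives $a(1/e)\ge a_0/3$ and $b(1/e)\ge b_0/3$. Thus $A(1/e)+B(1/e)\ge c\mu$. Both $A(1/e)/\mu$ and $B(1/e)/\mu$ are fixed linear combinations of $\Phi(1)$ and $\Phi(1+2\pi i)$. So $|\Psi(s_0)|\ge c$ for some $s_0\in\{1,1+2\pi i\}$.

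**Conclusion.** The function $\Psi$ is bounded and holomorphic on $\operatorname{Re}s\ge0$. Hence $\log|\Psi(s_0)|$ is at most the Poisson integral of $\log|\Psi(it)|$. The Poisson kernel at $s_0$ is comparable to $(1+t^2)^{-1}$, with absolute constants. By (13) and (14),
$$-C\le\log|\Psi(s_0)|\le C-c\,\delta p.$$
Therefore $p^2\le Ck$. ∎

## References

1. C. Quan, H. Wang, X. Wang, C. Xu, *Energy dissipation analysis of implicit-explicit linear multistep methods for gradient flows using a simple multiplier*, arXiv:2605.26592 (2026).
2. C. Quan, H. Wang, X. Wang, C. Xu, *Energy dissipation analysis of implicit-explicit linear multistep methods for gradient flows using general multipliers*, arXiv:2606.22290 (2026).
3. O. Nevanlinna, F. Odeh, *Multiplier techniques for linear multistep methods*, Numer. Funct. Anal. Optim. 3 (1981).
4. G. Dahlquist, *G-stability is equivalent to A-stability*, BIT 18 (1978).
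5. W. Yu, L. Wang, *Complete solution to the general robust strictly positive real synthesis problem for polynomial segments*, arXiv:math/0210452 (2002).
6. C. W. Cryer, *A new class of highly-stable methods: $A_0$-stable methods*, BIT 13 (1973).
7. R. D. Grigorieff, J. Schroll, *Über $A(\alpha)$-stabile Verfahren hoher Konsistenzordnung*, Computing 20 (1978).
8. R. Jeltsch, O. Nevanlinna, *Stability of explicit time discretizations for solving initial value problems*, Numer. Math. 37 (1981).
9. R. R. Rosales, B. Seibold, D. Shirokoff, D. Zhou, *Unconditional stability for multistep ImEx schemes: Theory*, arXiv:1609.04130.
10. A. B. Taylor, J. M. Hendrickx, F. Glineur, *Exact worst-case performance of first-order methods for composite convex optimization*, SIAM J. Optim. 27 (2017).
11. J. C. Willems, *Dissipative dynamical systems, I and II*, Arch. Rational Mech. Anal. 45 (1972).
12. E. Hairer, S. P. Nørsett, G. Wanner, *Solving Ordinary Differential Equations I*, 2nd ed., Springer, 1993.
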